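\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inrad}{\operatorname{inradius}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maxima of solutions of Schr\"odinger's equation]{Maxima of solutions of Schr\"odinger's equation:\\ the best constant lies between 0.95 and 0.96}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation, location of maxima, Makai--Hayman inequality, two-point maximum principle.}
\subjclass[2020]{35B38, 35J05, 35P15}

\begin{abstract}
Let $\Omega\subsetneq\mathbb R^2$ be simply connected and let $-\Delta u=Vu$ in $\Omega$ with Dirichlet boundary conditions. We show that a positive global maximum of $u$ is at distance more than $0.95\,\|V_+\|_{L^\infty}^{-1/2}$ from the boundary, and that this fails for every constant larger than $0.96$. Rachh \& Steinerberger had proved such an inequality with an unspecified constant. As a consequence we obtain $\lambda_1(\Omega)\inrad(\Omega)^2\ge0.9025$, which improves the known bounds in the Makai--Hayman inequality. The main tool is a maximum principle for the product of the values of $u$ at two points.
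\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
This paper is about the best constant in an inequality of Rachh \& Steinerberger \cite{RS}. Let $\Omega\subsetneq\mathbb R^2$ be a simply connected domain, possibly unbounded, let $V\in L^\infty(\Omega)$ be real, and let $u\in C(\overline\Omega)$ be a nonzero real solution of
\begin{equation}\label{eq:pde}
-\Delta u=Vu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
They showed that, for a universal $c>0$, every point $x_0$ at which $|u|$ is largest satisfies
\begin{equation}\label{eq:RS}
\dist(x_0,\partial\Omega)\ge c\,\|V\|_{L^\infty(\Omega)}^{-1/2}.
\end{equation}
They also explained that a direct quantification of their proof cannot exceed $c=0.1$, and gave a numerical example indicating $c\le1.37$. We determine the best constant to within $0.01$. Write $V_+=\max(V,0)$.

\begin{theorem}\label{thm:lower}
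If $u$ solves \eqref{eq:pde} and has a positive global maximum at $x_0$, then
$$\dist(x_0,\partial\Omega)>0.95\,\|V_+\|_{L^\infty(\Omega)}^{-1/2}.$$
\end{theorem}

Applied to $\pm u$, this gives \eqref{eq:RS} with $c=0.95$. Very little room is left.

\begin{theorem}\label{thm:upper}
On $\Omega=\C\setminus(-\infty,0]$ there is a positive solution of \eqref{eq:pde}, with $0\le V\le1$, that has a global maximum at distance at most $0.96$ from $\partial\Omega$.
\end{theorem}

We do not find the exact constant; \S\ref{sec:exact} describes the natural candidate and the missing step.

\subsection{Related results}
Inequality \eqref{eq:RS} has been extended to rougher potentials by Lierl \& Steinerberger \cite{LS} and to non-local operators by Biswas \& L\H orinczi \cite{BL}. The only explicit constant for general simply connected domains that we know of is due to van den Berg \& Bucur \cite{BB}. It concerns the first eigenfunction and is about $5\cdot10^{-5}$.

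Every constant in \eqref{eq:RS} is also admissible in the inequality
$$\inrad(\Omega)\ge c_2\,\lambda_1(\Omega)^{-1/2}$$
of Makai \cite{Mak} and Hayman \cite{Hay}. For this reason, going beyond $0.78$ was expected in \cite{RS} to be difficult. Ba\~nuelos \& Carroll \cite{BC} proved that the best $c_2$ satisfies $c_2^2\ge16\,\mathcal U^2/(7\zeta(3))$, where $\mathcal U$ is the univalent Bloch--Landau constant. This gave $c_2^2\ge0.619$, a bound improved by a tiny factor in \cite{BB}. Inserting Wikstr\"om's recent estimate $\mathcal U\ge0.619$ \cite{Wik} yields $c_2^2\ge0.728$, that is, $c_2\ge0.853$. In the other direction, $c_2^2<2.1$ by an example of Brown \cite{Bro}.

\begin{corollary}
The first Dirichlet eigenfunction of a bounded simply connected planar domain has its maxima at distance more than $0.95\,\lambda_1(\Omega)^{-1/2}$ from the boundary. Every simply connected planar domain of finite inradius satisfies
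$$\lambda_1(\Omega)\inrad(\Omega)^2\ge0.9025 .$$
\end{corollary}

\subsection{The method}
We put the origin at a point outside $\Omega$ and take a square root. This produces two disjoint copies of $\Omega$, and we bound the product of two values of $u$ by an explicit function. Doing so limits the size of $u$ on the circle through $x_0$. A comparison of integrals over arcs then shows that $\nabla u(x_0)$ cannot vanish if that circle has radius $0.95$.

Several classical ideas enter. Products over disjoint domains appear in Lavrentiev's inequality for conformal radii \cite{Lav}, and the square root is familiar from Koebe's one-quarter theorem. Two-point maximum principles were developed by Korevaar \cite{Kor} and Andrews \& Clutterbuck \cite{AC}, among others. The variation we use is a weighted form of coupling by reflection \cite{LR}. The integrals over arcs are a simple version of Baernstein's star function \cite{Bae}.

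\section{Proofs}

We identify $\mathbb R^2$ with $\C$. Call $u:\C\to[0,1]$ \emph{admissible} if it is continuous, vanishes outside $\Omega$, and on $\{u>0\}$ belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$ and satisfies $\Delta u+u\ge0$. Such a function is $C^1$ where it is positive. By the mean value characterization of subsolutions, $\Delta u+u\ge0$ holds in the sense of distributions on all of $\C$.

Terminating decimals in formulas are exact. The two tables record elementary functions at finitely many points, and the gaps between these points are covered by convexity.

\subsection{A barrier}
For $P,Q\ge0$ put
$$\eps=0.54\,e^{P/4-4Q/5},\qquad \kappa=Q+\eps,\qquad Z=P\kappa,\qquad \Theta=2\sqrt Z,$$
and let
$$L=P\partial_P^2+Q\partial_Q^2+\tfrac12(\partial_P+\partial_Q).$$
As a guide, in the parabolic coordinates $P=(|z|+x)/2$, $Q=(|z|-x)/2$ of $z=x+iy$ we have $L=|z|\Delta$ and $2\sqrt{PQ}=|y|$. Thus $\sin\Theta$ is a modification of $\sin|y|$ near the tip of the slit $(-\infty,0]$.

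\begin{lemma}\label{lem:barrier}
Let $\delta>0$, $U=\sin(\Theta+\delta)$ and $\Pi=U_PU_Q+U^2$. Wherever $P>0$, $Q\ge0$ and $\Theta+\delta<\pi/2$, we have $U_P>0$ and
\begin{align}
LU+(P+Q)U&\le0,\label{eq:B1}\\
U_Q\Pi_P+U_P\Pi_Q&\ge0.\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
Set $\rho=0.54+0.135P$ and $k=\kappa-\rho$. From $e^t\ge1+t$ we get
$$\eps\ge\rho-0.432Q,\qquad k\ge0.568Q .$$
Since $P\rho\le Z<\pi^2/16$, we have $P<1$. For $0\le P\le1$, convexity gives $1/\rho\le1.852-0.37P$.

\emph{Proof of \eqref{eq:B1}.} Differentiating, we find
$$P\Theta_P^2+Q\Theta_Q^2-P-Q=\eps F,\qquad L\Theta=\frac{\eps\Theta G}{4\kappa},$$
where, with $\omega=(1+1.6Q-0.64Q\eps)/\kappa$,
$$F=1+\frac P2+\frac{P^2\eps}{16\kappa}-P\omega,\qquad
G=-0.05+1.28Q+\frac P{16}\Big(2-\frac\eps\kappa\Big)+\omega .$$
So \eqref{eq:B1} is equivalent to $4\kappa F\ge G\,\Theta\cot(\Theta+\delta)$. The bounds on $\eps$ and $k$ give
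$$\kappa\omega\le1+(1.6-0.64\rho)Q+0.27648Q^2\le1+(2.817-1.126\rho)k+0.86k^2\le\Big(\frac1\rho+0.86k\Big)\kappa .$$
The last step uses $1/\rho+1.986\rho\ge2\sqrt{1.986}>2.817$. Therefore
$$F\ge F_0:=1-1.352P+0.37P^2-0.86Pk,\qquad G\le G_0:=1.802-0.245P+3.12k,$$
and $G_0>0$. Moreover,
$$0<\Theta\cot(\Theta+\delta)\le\Theta\cot\Theta\le1-\frac{\Theta^2}3-\frac{\Theta^4}{45}\le1.06-0.405\,\Theta^2=1.06-1.62P\kappa ,$$
where the last inequality is a quadratic one in $\Theta^2$ with negative discriminant. It thus suffices to prove $\kappa(F_0+0.405PG_0)\ge0.265\,G_0$.

We have $F_0+0.405PG_0\ge1-0.623P+0.27P^2+0.4Pk$. Multiplying by $\kappa=\rho+k$ and dropping the term $0.4Pk^2$ gives
\begin{align*}
\kappa(F_0+0.405PG_0)-0.265\,G_0\ge{}&(0.062-0.137P+0.061P^2+0.036P^3)\\
&+k\,(0.173-0.407P+0.324P^2).
\end{align*}
The second bracket has negative discriminant. Since $P^3\ge1.4P^2-0.49P$, the first bracket is at least $0.062-0.155P+0.111P^2$, which also has negative discriminant. This proves \eqref{eq:B1}.

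\emph{Proof of \eqref{eq:B2}.} Let $q=\kappa_Q=1-0.8\eps$, $\gamma=q/\kappa$ and $\tau=P\eps/(4\kappa)$. For $0\le P\le1$ we have $\eps<0.7$, so $q>0$. Since $1/\rho-0.8\ge0.68$, we also have $q\le1-0.8\rho+0.3456Q\le(1/\rho-0.8)\kappa$. Hence
\begin{equation}\label{eq:gamma}
0<\gamma\le1.052-0.37P,\qquad P\gamma\le0.682\qquad(0\le P\le1,\ Q\ge0).
\end{equation}
Now $Z_P=\kappa(1+\tau)$ and $Z_Q=Pq$ are positive, so $U_P>0$, and
$$\mu:=\Theta_P\Theta_Q=q(1+\tau)=1-0.8\eps+\tfrac14\eps P\gamma\in(0,1).$$
From $\tau_P\ge0$ and $\tau_Q=-\tau(0.8+\gamma)$ we get
$$\mu_P\ge-0.2\eps(1+\tau),\qquad \mu_Q\ge0.64\eps-q\tau(0.8+\gamma).$$
By \eqref{eq:gamma},
$$Z_Q\mu_P+Z_P\mu_Q\ge(1+\tau)\kappa\eps\Big(0.64-\frac{P\gamma}4(1.6+\gamma)\Big)>0 .$$
Finally, $\Pi=1-(1-\mu)\cos^2(\Theta+\delta)$, and so
$$\Theta_Q\Pi_P+\Theta_P\Pi_Q=(\Theta_Q\mu_P+\Theta_P\mu_Q)\cos^2(\Theta+\delta)+2\mu(1-\mu)\sin(2\Theta+2\delta)\ge0 .$$
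Multiplying by $\cos(\Theta+\delta)$ gives \eqref{eq:B2}.
\end{proof}

\subsection{A two-point inequality}
Suppose $0\notin\Omega$. Because $\Omega$ is simply connected, it carries a branch of $\sqrt z$. The image $\Omega_+$ of this branch is open and disjoint from $-\Omega_+$. For admissible $u$, define $w(a)=u(a^2)$ on $\Omega_+$ and $w=0$ elsewhere. Then $w$ is continuous, $w(0)=0$, $w(a)w(-a)=0$ for all $a$, and $\Delta w+4|a|^2w\ge0$ on $\{w>0\}$.

\begin{proposition}
For all $a_1,a_2\in\C$,
$$w(a_1)\,w(a_2)\le\sin^2\min\Big\{\Theta(P,Q),\frac\pi2\Big\},\qquad\text{where }P=\frac{|a_1+a_2|^2}4,\quad Q=\frac{|a_1-a_2|^2}4 .$$
\end{proposition}

\begin{proof}
We first reduce to the case in which $u\to0$ at infinity and $\Delta u+\lambda u\ge0$ for some $\lambda<1$. For $0<\eta<1$ let $\psi=-\eta\sqrt{1+|z|^2}$ and $u_\eta=(ue^\psi)^{1+\eta}$. We have $|\nabla\psi|\le\eta$, $\Delta\psi\ge-2\eta$ and
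$$|\nabla\log u|^2\le(1+\eta)|\nabla\log u+\nabla\psi|^2+(1+1/\eta)|\nabla\psi|^2 .$$
It follows that $\Delta u_\eta\ge-(1+\eta)(1+3\eta+\eta^2)u_\eta$ on $\{u>0\}$. The function $u_\eta\big(z/\sqrt{(1+\eta)(1+4\eta)}\big)$ therefore has both additional properties, on a dilate of $\Omega$. The inequality for these functions implies the one for $u$ as $\eta\to0$.

Fix $0<\delta<\pi/2$ and let $U=\sin\min\{\Theta+\delta,\pi/2\}\ge\sin\delta$. It is enough to show that $w(a_1)w(a_2)/U^2\le1$. If this fails, the quotient attains a maximum larger than $1$ at some $(a_1,a_2)$. There $w(a_1),w(a_2)>0$ and $U<1$. Consequently $a_1,a_2\ne0$, $P>0$ and $\Theta+\delta<\pi/2$. Put $\ell=\log U$ and $\Psi(a_1,a_2)=2\ell(P,Q)$. The function $\Psi$ is smooth near the maximum point, and at that point $\nabla\log w(a_i)=\nabla_i\Psi$.

Take $(\alpha,\beta)\in\C^2\setminus\{0\}$. We evaluate $\log w(a_1)+\log w(a_2)-\Psi$ at $(a_1+\alpha h,\,a_2+\beta\bar h)$ and average over a small circle $|h|=\mathrm{const}$. Since $w$ is $C^1$ near $a_1$ and $\Delta w\ge-4\lambda|a|^2w$, the average of $\log w(a_1+\alpha h)-\log w(a_1)$ is at least
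$$-\tfrac14|\alpha h|^2\big(4\lambda|a_1|^2+|\nabla_1\Psi|^2\big)+o(|h|^2),$$
and likewise at $a_2$. We expand $\Psi$ to second order, using Wirtinger derivatives. Maximality and $\lambda<1$ then give
$$M_1|\alpha|^2+M_2|\beta|^2+2\operatorname{Re}\big(4\Psi_{a_1a_2}\alpha\beta\big)>0,\qquad M_i:=\Delta_i\Psi+|\nabla_i\Psi|^2+4|a_i|^2 .$$
As $\alpha$ and $\beta$ are arbitrary,
\begin{equation}\label{eq:pos}
M_1>0,\qquad M_2>0,\qquad M_1M_2>|4\Psi_{a_1a_2}|^2 .
\end{equation}

To compute these quantities, write $s=(a_1+a_2)/2$, $t=(a_1-a_2)/2$, $Y=\operatorname{Re}(s\bar t)$ and
$$A=\ell_{PP},\qquad B=\ell_{QQ},\qquad N=\ell_{PQ}+2\ell_P\ell_Q+2,\qquad H=\frac{LU}U+P+Q .$$
From $\Psi_{a_1}=\ell_P\bar s+\ell_Q\bar t$, $\Psi_{a_2}=\ell_P\bar s-\ell_Q\bar t$ and $|a_{1,2}|^2=P+Q\pm2Y$ we obtain
\begin{gather*}
M_{1,2}=4H-2(AP+BQ)\pm4YN,\\
|4\Psi_{a_1a_2}|^2=4|As^2-Bt^2|^2=4(AP+BQ)^2-16ABY^2 .
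\end{gather*}
By \eqref{eq:B1} we have $H\le0$, so $0<\frac12(M_1+M_2)\le-2(AP+BQ)$. Hence
$$M_1M_2\le4(AP+BQ)^2-16N^2Y^2,$$
and \eqref{eq:pos} forces $AB>N^2$. Together with $AP+BQ<0$, this says that the matrix
$\left(\begin{smallmatrix}A&N\\N&B\end{smallmatrix}\right)$
is negative definite. On the other hand, differentiating $\Pi=U^2(\ell_P\ell_Q+1)$ and using \eqref{eq:B2} gives
$$A\ell_Q^2+2N\ell_P\ell_Q+B\ell_P^2=U^{-3}\big(U_Q\Pi_P+U_P\Pi_Q\big)\ge0 .$$
Since $\ell_P>0$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Let $d=0.95$. For $0\le\theta\le\pi$ write $v=\sin^2(\theta/2)$ and
$$b(\theta)=\sin\min\big\{\Theta\big(d(1-v),dv\big),\pi/2\big\}.$$
By \eqref{eq:gamma} we have $Z_Q<Z_P$ on this segment, so $\Theta$ is strictly decreasing in $v$, from $1.61\ldots$ to $0$. We bound $b$ by the boundary values of an explicit solution of $\Delta h+h=0$. With $J_\nu$ the Bessel function, let
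$$h(r,\theta)=\sum_{n=0}^4c_n\frac{J_{n+1/2}(r)}{J_{n+1/2}(d)}\cos\big(n+\tfrac12\big)\theta,\qquad
(c_0,\dots,c_4)=\frac{(7611,\,-1455,\,279,\,-42,\,7)}{6400}.$$

\begin{lemma}\label{lem:h}
We have $h(d,0)=1$, $\partial_rh(d,0)>0$, and $b(\theta)\le h(d,\theta)$ for $0\le\theta\le\pi$.
\end{lemma}

\begin{proof}
The $c_n$ sum to $1$. For $\nu=\frac12,\dots,\frac92$ the numbers $dJ_\nu'(d)/J_\nu(d)$ are, to within $10^{-5}$,
$$0.17936,\quad1.31465,\quad2.36918,\quad3.39879,\quad4.41743 .$$
Hence $d\,\partial_rh(d,0)>0.0002$. Expanding the cosines gives
$$h(d,\theta)=\sqrt{1-v}\;p(v),\qquad p(v)=1+0.5v+0.435v^2-0.07v^3+0.28v^4 .$$

Let $0<v\le0.15$. The function $\big((1-v)^{-1/2}-1-v/2\big)/v^2$ is increasing and stays below $0.43$, whereas $0.435-0.07v+0.28v^2>0.43$. So $h(d,\theta)\ge1\ge b(\theta)$ in this range.

Let $0.15\le v\le1$, where $\Theta<\pi/2$. We have to show $f\le p$, where
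$$f(v)=\frac{\sin(g\sqrt{1-v})}{\sqrt{1-v}},\qquad g=\sqrt{3.8\,\kappa},\qquad \kappa=0.95v+0.54\,e^{0.2375-0.9975v}.$$
Here $0<g'<g$. Also $g''>0$, because $2\kappa\kappa''-\kappa'^2$ has derivative $2\kappa\kappa'''<0$ and is positive at $v=1$. With $\Theta=g\sqrt{1-v}$, we find
$$f''=fg'\big(g-(1-v)g'\big)+g''\cos\Theta+g^5\sum_{j\ge2}\frac{(-1)^jj(j-1)}{(2j+1)!}\,\Theta^{2j-4}>0,$$
since the series alternates with decreasing terms. As $p''$ is increasing for $v\ge0.15$, on any interval $[v_0,v_1]$ in this range we have
$$p-f\ge\min\{(p-f)(v_0),(p-f)(v_1)\}-E,\qquad E=\tfrac18(v_1-v_0)^2p''(v_1).$$
In the following table, $E$ refers to the interval that ends at $v$.
$$\begin{array}{c|ccccccccccc}
v&0.15&0.2&0.25&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1\\\hline
10^4(p-f)\ge&6&12&19&27&38&44&44&41&41&50&73\\
10^4E\le&&3&4&4&16&19&23&28&34&40.2&48
\end{array}$$
On each interval $E$ is smaller than both endpoint values. Thus $f\le p$.
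\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By the maximum principle, $V_+\not\equiv0$. We rescale so that $\|V_+\|_{L^\infty}=1$ and $u(x_0)=1$, and replace $u$ by its positive part, extended by zero. This function is admissible.

If the circle of radius $d$ about $x_0$ lies in $\Omega$, then so does the closed disk, and we are done. Otherwise we may translate so that $0\notin\Omega$ and $|x_0|=d$. Every circle about the origin then meets $\C\setminus\Omega$, and so contains a zero of $u$.

\emph{The circle $|z|=d$.} Given $0<t<1$, choose $\vartheta$ with $b(\vartheta)=t$, and let
$$S=\{\phi\in\mathbb R/2\pi\mathbb Z:\ w(\sqrt d\,e^{i\phi})>t\}.$$
By the Proposition, any two points of $S$ are at angular distance less than $\vartheta$. So the open $\frac12(\pi-\vartheta)$-neighborhoods of $S$ and of $S+\pi$ are disjoint. If $S$ is nonempty, each has measure at least $|S|+\pi-\vartheta$. Therefore $|S|\le\vartheta$, and squaring gives
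$$|\{\phi:u(de^{i\phi})>t\}|=2|S|\le2\vartheta .$$
Integrating in $t$ and using Lemma \ref{lem:h}, we get for all $\phi$ and all $0\le\theta\le\pi$
\begin{equation}\label{eq:arc}
\int_{\phi-\theta}^{\phi+\theta}u(de^{i\xi})\,d\xi\le2\int_0^\theta b(\xi)\,d\xi\le2\int_0^\theta h(d,\xi)\,d\xi .
\end{equation}

\emph{The disk $|z|\le d$.} Define
$$D_\phi(r,\theta)=\int_{\phi-\theta}^{\phi+\theta}u(re^{i\xi})\,d\xi-2\int_0^\theta h(r,\xi)\,d\xi,\qquad0\le r\le d,\quad0\le\theta\le\pi .$$
Regard $(r,\theta)$ as polar coordinates on a half-disk. For smooth $u$, the Laplacian of the first integral is the integral of $\Delta u$ over the same arc, and the same is true for the even function $h$. By mollification, $\Delta D_\phi+D_\phi\ge0$ in the sense of distributions. The function $K=(1+\theta)J_0(r)$ is positive and solves $\Delta K+K=0$.

Suppose that $D_\phi/K$ has a positive maximum $m$ over all $(r,\theta,\phi)$. It is not attained where $r=0$ or $\theta=0$, since $D_\phi$ vanishes there, nor where $r=d$, by \eqref{eq:arc}. It is not attained in the interior either, by the strong maximum principle for $D_\phi-mK\le0$. So it is attained at $\theta=\pi$, where $D_\phi$ does not depend on $\phi$. We may therefore choose $\phi$ with $u(re^{i(\phi+\pi)})=0$. Since $h(r,\pi)=0$, we get
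$$\partial_\theta(D_\phi-mK)(r,\pi)=-mJ_0(r)<0,$$
which is impossible at a maximum. Hence $D_\phi\le0$.

Dividing by $2\theta$ and letting $\theta\to0$ gives $u(z)\le h(|z|,0)$ for $|z|\le d$. Equality holds at $x_0$. So the radial derivative of $u$ at $x_0$ is at least $\partial_rh(d,0)>0$, which contradicts $\nabla u(x_0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
\begin{proof}
Let $\Omega=\C\setminus(-\infty,0]$. For $z=re^{i\theta}\in\Omega$ put $\phi=(\pi-\theta)/2\in(0,\pi)$ and
$$T(z)=\sqrt r\sum_{n=0}^4A_n\,j_n(r)\sin(2n+1)\phi,\qquad(A_0,\dots,A_4)=(1,\ 0.528,\ 0.487,\ 0.46,\ 0.2).$$
Here $j_n(r)=\sqrt{\pi/(2r)}\,J_{n+1/2}(r)$ are the elementary spherical Bessel functions. The function $T$ solves $\Delta T+T=0$, is even in $\theta$ and vanishes on the slit. Let $m(r)=\max_{|z|=r}T$ and $m_0=m(0.96)$. For $0<r\le3$ we have $m(r)>0$, because $j_0(r)>0$.

\emph{Step 1: $m(r)\le m_0$ for $0.96\le r\le3$.} Where $m\le m_0$, put $\sigma=\sqrt{1-m/m_0}$. We claim that $m\le m_0$ on $[r_0,r_1]$ if this holds at both endpoints and
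\begin{equation}\label{eq:crit}
\sigma(r_0)+\sigma(r_1)\ge R:=\frac{r_1}{\sqrt2}\log\frac{r_1}{r_0}.
\end{equation}
Use the variable $s=\log r$, and suppose that $m$ has a maximum $m_*>m_0$ on this interval, at $s_*$. At a point where $T$ is largest on its circle, $T_{ss}=-r^2T-T_{\theta\theta}\ge-r_1^2m_*$. So $m+\frac12r_1^2m_*(s-s_*)^2$ is touched from below at every point by a function with nonnegative second derivative, and is therefore convex. Since $m\le m_*$ with equality at $s_*$, this convex function is smallest at $s_*$. It follows that
$$\sigma(r_i)^2<1-\frac{m(r_i)}{m_*}\le\tfrac12r_1^2(\log r_i-s_*)^2\qquad(i=0,1),$$
which contradicts \eqref{eq:crit}. This proves the claim.

For fixed $r$, the function $T$ is $\sqrt{1-v}$ times a quartic polynomial in $v=\cos^2\phi$. So $m(r)$ is found by solving a quartic equation. The table lists the maximizing $v$ and $m(r)$, both rounded, and the resulting bounds. The number $R$ refers to the interval that ends at $r$.
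$$\begin{array}{l|l|l|l|l}
r&v&m(r)&\sigma(r)\ge&R\le\\\hline
0.96&0&0.7092978&0&\\
0.965&0.0035&0.7092883&0.0036&0.0036\\
0.98&0.033&0.709229&0.0098&0.011\\
1.02&0.111&0.708945&0.022&0.029\\
1.1&0.26&0.70815&0.040&0.059\\
1.22&0.43&0.70728&0.053&0.090\\
1.35&0.55&0.70690&0.058&0.097\\
1.5&0.65&0.70657&0.061&0.112\\
1.65&0.71&0.70579&0.070&0.112\\
1.85&0.77&0.70337&0.091&0.150\\
2.1&0.82&0.69722&0.130&0.189\\
2.5&0.87&0.67838&0.208&0.309\\
3&0.91&0.6369&0.318&0.387
\end{array}$$
Condition \eqref{eq:crit} holds on each interval. Thus $M=\max_{|z|\le3}T\ge m_0$ is attained at a point $x_0\in\Omega$ with $|x_0|\le0.96$.

\emph{Step 2: a global subsolution.} Let $W_0=\sin\min\{\dist(z,\partial\Omega),\pi/2\}$. The distance to the slit is a convex function, so $\Delta W_0+W_0\ge0$ in $\Omega$.

We check that $T/M\le W_0$ on $|z|=3$. By symmetry we may take $\phi\le\pi/2$. The table and $\sqrt3\sum(2n+1)A_n|j_n(3)|<3.313$ give
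$$T/M\le\min\{4.68\,\phi,\ 0.9\}.$$
For $\phi\le0.192$ the function $W_0=\sin(3\sin2\phi)$ is concave, and it exceeds $0.9$ at $\phi=0.192$. So $W_0\ge4.68\,\phi$ in this range, and $W_0\ge0.9$ for larger $\phi$.

Define $W=\max\{T/M,W_0\}$ for $|z|\le3$ and $W=W_0$ elsewhere. Then $W$ is continuous and $\Delta W+W\ge0$ in $\Omega$. Moreover $0\le W\le1$, $W(x_0)=1$, and $W=0$ on the slit.

\emph{Step 3: a solution.} Let $f_n(t)=\min\{t,\,1-n(t-1)\}$. For the equation $-\Delta u=f_n(u)$, the function $W$ is a subsolution and the constant $1+1/n$ is a supersolution. Monotone iteration in $\Omega\cap\{|z|<n\}$, with boundary values $W$, gives solutions $u_n$ such that
$$W\le u_n\le1+1/n,\qquad0\le-\Delta u_n\le u_n .$$
By interior estimates, a subsequence converges locally uniformly to a function $u$ with $W\le u\le1$ and $0\le-\Delta u\le u$. Every point of the slit is regular and $-\Delta u_n\le2$, so local barriers independent of $n$ show that $u$ vanishes continuously on the slit. Finally, $u\ge W_0>0$ in $\Omega$ and $u(x_0)=1$. We take $V=-\Delta u/u$.
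\end{proof}

\subsection{Proof of the Corollary}
\begin{proof}
All boundary points of a bounded simply connected domain are regular. The first eigenfunction is therefore continuous up to the boundary, and Theorem \ref{thm:lower} applies with $V=\lambda_1(\Omega)$. This proves both statements for bounded domains. In general, exhaust $\Omega$ by the images $\Omega_r$ of the disks $\{|z|<r\}$, $r<1$, under a Riemann map. Then $\lambda_1(\Omega_r)\to\lambda_1(\Omega)$ and $\inrad(\Omega_r)\le\inrad(\Omega)$.
\end{proof}

\section{Remarks and Comments}

\subsection{Points that are not maxima}
The Proposition does not require the supremum of $u$ to be attained. Take $a_1=a_2$ and put the origin at a nearest boundary point. For every bounded solution of \eqref{eq:pde} and every $x\in\Omega$ this gives
$$|u(x)|\le\|u\|_{L^\infty}\sin\min\Big\{\sqrt{2.16\,t}\;e^{t/8},\ \frac\pi2\Big\},\qquad t=\|V_+\|_{L^\infty}^{1/2}\dist(x,\partial\Omega).$$
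In particular $|u(x)|\le1.65\sqrt t\,\|u\|_{L^\infty}$. The exponent $1/2$ cannot be improved, as the function $T$ shows at the tip of the slit.

\subsection{The exact constant}\label{sec:exact}
Let $U_*$ be the largest function with $0\le U_*\le1$ and $\Delta U_*+U_*\ge0$ that vanishes on $(-\infty,0]$. Let $c_*$ be the distance from the slit to the set $\{U_*=1\}$. Truncated Bessel expansions suggest $c_*\approx0.957$; we have no error bound for this value.

\begin{quote}
\textbf{Open problem.} Is $c_*$ the best constant in \eqref{eq:RS}? In other words, is the slit plane extremal?
\end{quote}

At the maximum point, the proof of the Proposition uses only $U_P>0$ and the inequalities \eqref{eq:B1} and \eqref{eq:B2}. In parabolic coordinates, $U_*$ satisfies \eqref{eq:B1} with equality on $\{0<U_*<1\}$. We have not been able to prove \eqref{eq:B2} for $U_*$, and this is the main obstacle to an exact result by this method.

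\begin{thebibliography}{99}
\bibitem{AC} B. Andrews and J. Clutterbuck, Proof of the fundamental gap conjecture, J. Amer. Math. Soc. 24 (2011).
\bibitem{Bae} A. Baernstein II, Integral means, univalent functions and circular symmetrization, Acta Math. 133 (1974), 139--169.
\bibitem{BC} R. Ba\~nuelos and T. Carroll, Brownian motion and the fundamental frequency of a drum, Duke Math. J. 75 (1994), 575--602.
\bibitem{BB} M. van den Berg and D. Bucur, On the torsion function for simply connected, open sets in $\mathbb R^2$, arXiv:2402.14448.
\bibitem{BL} A. Biswas and J. L\H orinczi, Universal constraints on the location of extrema of eigenfunctions of non-local Schr\"odinger operators, arXiv:1710.11596.
\bibitem{Bro} P. R. Brown, Constructing mappings onto radial slit domains, Rocky Mountain J. Math. 37 (2007).
\bibitem{Hay} W. K. Hayman, Some bounds for principal frequency, Applicable Anal. 7 (1977/78).
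\bibitem{Kor} N. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, Indiana Univ. Math. J. 32 (1983).
\bibitem{Lav} M. A. Lavrentiev, On the theory of conformal mappings, Trudy Fiz.-Mat. Inst. Steklov. 5 (1934).
\bibitem{LS} J. Lierl and S. Steinerberger, A local Faber--Krahn inequality and applications to Schr\"odinger's equation, arXiv:1711.07541.
\bibitem{LR} T. Lindvall and L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, Ann. Probab. 14 (1986).
\bibitem{Mak} E. Makai, A lower estimation of the principal frequencies of simply connected membranes, Acta Math. Acad. Sci. Hungar. 16 (1965).
\bibitem{RS} M. Rachh and S. Steinerberger, On the location of maxima of solutions of Schr\"odinger's equation, Comm. Pure Appl. Math. 71 (2018); arXiv:1608.06604.
\bibitem{Wik} F. Wikstr\"om, Bounds for the univalent Bloch--Landau constant, arXiv:2610.34580.
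\end{thebibliography}

\end{document}
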